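# Functional equations of d'Alembert type on arbitrary groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the equation
$$f_1(xy)+f_2(yx)+f_3(xy^{-1})+f_4(y^{-1}x)=\sum_{i=1}^r g_i(x)h_i(y)$$
on an arbitrary group, with no regularity assumptions. On every finitely generated group, the $g_i$ and $h_i$ are matrix coefficients of a finite-dimensional representation whose composition factors have dimension at most $r+2$. This bound is sharp. We prove a structure theorem valid for all groups, and for $r=1$ we determine all right-hand sides that do not factor through a solvable group. We also show that d'Alembert's long and short equations are equivalent on every group, which answers a question of Davison.

## 1. Introduction

Let $G$ be a group and $r\ge1$. We consider complex-valued solutions of
$$f_1(xy)+f_2(yx)+f_3(xy^{-1})+f_4(y^{-1}x)=\sum_{i=1}^r g_i(x)h_i(y),\qquad x,y\in G. \tag{1}$$
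We assume, as we may, that the $g_i$ are linearly independent and that the $h_i$ are linearly independent. Equation (1) contains the equations of d'Alembert, Wilson, Jensen and Levi-Civita, the quadratic equation, and *d'Alembert's long equation*
$$f(xy)+f(yx)+f(xy^{-1})+f(y^{-1}x)=4f(x)f(y). \tag{2}$$

If only $f_1$ is present in (1), its translates span a finite-dimensional space, so every solution comes from a finite-dimensional representation. The basic question is whether this remains true when there are several terms on the left.

### Previous results

* On **abelian groups**, Rukhin [R] solved (1) for every $r$. Almira and Shulman [AS] treat related equations on $\mathbb R^d$.
* On **compact groups**, An and Yang [AY] found all $L^2$-solutions for $r=1$. The right-hand sides come from representations into $U(1)$, $O(2)$, $SU(2)$ and $O(3)$. Penney and Rukhin [PR] had earlier applied representation theory to square-integrable solutions of equations of this type.
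* On **arbitrary groups**, particular equations have been treated. Davison [D2] proved that the nonzero solutions of d'Alembert's (short) equation $f(xy)+f(xy^{-1})=2f(x)f(y)$ are the functions $\frac12\operatorname{tr}\rho$ with $\rho:G\to SL_2(\mathbb C)$ a homomorphism, which can be taken continuous if $f$ is. Ebanks and Stetkær [ES] treated Wilson's equation.
* Davison [D1] asked for the solutions of (2) on arbitrary groups; see also the introduction of [AY]. The long and short equations were known to be equivalent on step 2 nilpotent groups [S] and, for continuous or $L^2$ functions, on compact groups [AY, Y]. To my knowledge the general case has remained open.

### New results

Write $\check f(x)=f(x^{-1})$, and let $G^2$ be the subgroup generated by all squares. Extend functions on $G$ linearly to $A=\mathbb C[G]$. Given a solution of (1), let $J$ be the largest two-sided ideal annihilated by all $g_i,\check g_i,h_i,\check h_i$, and put
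$$\bar A=A/J.$$
The $g_i$ and $h_i$ are matrix coefficients of the action of $G$ on $\bar A$ by left multiplication.

**Theorem A.** *For every group $G$ and every solution of (1), the following hold.*

*(a) Every finitely generated subalgebra of $\bar A$ is finite-dimensional. If $G$ is generated by $d$ elements, then $\dim\bar A$ is bounded in terms of $d$ and $r$.*

*(b) Every irreducible representation of $\bar A$ has dimension at most $r+2$. This bound is attained for every $r$.*

*(c) Apart from characters $G\to\{\pm1\}$, the algebra $\bar A$ has finitely many irreducible representations, and their direct sum $\sigma$ has dimension at most $48r$. Put $N=G^2\cap\ker\sigma$. There is an $m$, depending only on $r$, such that*
$$(n_1-1)\cdots(n_m-1)=0\ \text{ in }\bar A\qquad\text{for all }n_1,\dots,n_m\in N.$$
*Thus the $g_i$ and $h_i$ are polynomials of degree less than $m$ on every coset of $N$.*

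**Corollary.** *(i) If $G$ is finitely generated, the $g_i$ and $h_i$ are matrix coefficients of a finite-dimensional representation. The same holds, with a continuous representation, for continuous $g_i,h_i$ on a topological group with a dense finitely generated subgroup, such as a connected Lie group.*

*(ii) On a finitely generated group, $f_1(xy)+f_3(xy^{-1})$ is a finite sum of products $g(x)h(y)$ if and only if $f_1$ and $f_3$ are matrix coefficients of a finite-dimensional representation.*

The second theorem answers Davison's question.

**Theorem B.** *On every group, the long equation (2) and d'Alembert's equation have the same solutions. Hence the nonzero solutions of (2) are the functions $\frac12\operatorname{tr}\rho$ with $\rho:G\to SL_2(\mathbb C)$ a homomorphism.*

The third theorem concerns the equation of An and Yang.

**Theorem C.** *Let $G$ be any group, and suppose that (1) holds with right-hand side $g(x)h(y)\not\equiv0$. After possibly interchanging and rescaling $g$ and $h$, one of the following holds.*

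*(i) Both $g$ and $h$ factor through a solvable quotient of $G$ whose derived length is bounded by an absolute constant.*

*(ii) There are an irreducible $\rho:G\to SL_2(\mathbb C)$, a constant $c$, and a map $\theta:G^2\to M_2(\mathbb C)$ with $\theta(nn')=\theta(n)+\rho(n)\theta(n')$, such that*
$$g(x)=\operatorname{tr}\rho(x),\qquad h(y)=c\operatorname{tr}\rho(y)+\operatorname{tr}\big(\rho(y)^{-1}\theta(y^2)\big).$$

*(iii) There are an irreducible $\rho:G\to O_3(\mathbb C)$ and skew-symmetric matrices $U,V$ such that*
$$g(x)=\operatorname{tr}(U\rho(x)),\qquad h(y)=\operatorname{tr}(V\rho(y)).$$

*Conversely, every pair in (ii) and (iii) occurs.*

For perfect groups this list is complete, since (i) then says that $g$ and $h$ are constant. The coboundaries $\theta(n)=(\rho(n)-1)P$ give the analogues of the $SU(2)$-solutions of [AY]. Other cocycles, such as the translation cocycle of $SL_2(\mathbb R)\ltimes\mathbb R^2$, give solutions with no compact analogue.

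Theorems A and C describe the right-hand side of (1), which determines $f_1,\dots,f_4$ up to a solution of the homogeneous equation. We do not list the homogeneous solutions or the solutions in case (i). Section 7 shows that the $f_j$ cannot always be chosen to be matrix coefficients.

In place of Fourier analysis we use the group algebra with its involution. The main step is a resultant identity which forces the skew elements of $\bar A$ to be algebraic of bounded degree.

## 2. Proof of Theorem B

We prove a more general statement. It also covers semigroups with involution and the versions of (2) twisted by a character.

**Proposition 1.** *Let $A$ be an associative algebra with a linear involution $*$ over a field $k$ of characteristic not $2$. Suppose that a linear map $f:A\to k$ satisfies*
$$f(xy)+f(yx)+f(xy^*)+f(y^*x)=4f(x)f(y).$$
*Then $f(xy)=f(yx)$ for all $x,y$.*

*Proof.* Assume $f\ne0$. Replacing $y$ by $y^*$ gives $f(y^*)=f(y)$. The equation therefore remains true if we adjoin a unit and put $f(1)=1$.

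For symmetric $v$ we have $f(xv+vx)=2f(x)f(v)$. In particular $f(v^2)=f(v)^2$.

Let $u$ be symmetric with $f(u)=0$. Then $f(ux)=-f(xu)$ for all $x$, and two applications give $f(u^2x)=f(xu^2)$. Since $f(u^2)=0$, we also have $f(u^2x)=-f(xu^2)$. Hence
$$f(u^2x)=f(xu^2)=0\qquad(x\in A). \tag{3}$$
The symmetric element $v=u^2x+x^*u^2$ has $f(v)=0$, so $f(v^2)=0$. Three of the four terms of $v^2$ begin or end with $u^2$. By (3), we are left with
$$f(x^*u^4x)=0\qquad(x\in A). \tag{4}$$

Extend $f$ and $*$ coefficientwise to $A[[t]]$, where the same identities hold. Let $b\in A$ be skew and put $x=(1+tb)(1-tb)^{-1}$. Then $x^*=x^{-1}$, so
$$f(x^*ux)^4=f\big((x^*ux)^4\big)=f(x^*u^4x)=0.$$
Since $k[[t]]$ is a domain, $f(x^*ux)=0$. The coefficient of $t$ gives $f(ub-bu)=0$.

Every symmetric element is a scalar plus some $u$ as above. So $f$ kills the commutator of a symmetric and a skew element. The commutator of two symmetric or two skew elements is skew, so $f$ kills it too. ∎

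Thus every solution of (2) is central and solves the short equation. Davison's theorem [D2] gives its form. The converse is clear, because $\frac12\operatorname{tr}\rho$ is central. This proves Theorem B.

A Fourier-transformed version of (3) appears in Yang's proof for compact groups [Y], which then uses positivity. The step from (3) to (4) adapts a device from Herstein's work on Jordan ideals of symmetric elements [H, Chapter 2].

## 3. The resultant identity

From now on $A=\mathbb C[G]$, with the linear involution defined by $x^*=x^{-1}$ for $x\in G$. For a $*$-stable space $W$ and a sign $\epsilon$, put $W^\epsilon=\{a\in W:a^*=\epsilon a\}$.

A functional $g$ has *parity* $\epsilon$ if $g(a^*)=\epsilon g(a)$. We identify such functionals with functionals on $A^\epsilon$. For such a $g$, the set
$$J_g=\{z:g(AzA)=0\}$$
is a $*$-stable ideal.

**Lemma 2.** *Let $g$ have parity $\epsilon$ and let $z\in A^\epsilon$. Then $z\in J_g$ if and only if $g(bzb^*)=0$ for all $b\in A$.*

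*Proof.* Polarize in $b$, and use $g(czb^*)=g(bzc^*)$. ∎

A *product form* on $A^\epsilon\times A^\delta$ is a bilinear form $B(x,y)=\phi(xy)$, where $\phi$ is a functional on $A$. For $x\in A^\epsilon$ and $y\in A^\delta$ we have $yx=\epsilon\delta(xy)^*$. This has two consequences. First, the transpose of a product form is a product form. Second, the bilinear extension of (1) restricts on $A^\epsilon\times A^\delta$ to a product form of rank at most $r$, with
$$\phi=f_1+\epsilon\delta\check f_2+\delta f_3+\epsilon\check f_4.$$

We call these four forms the *components* of the solution. The *factors* of a component $B$ are the functionals $B(\cdot,y)$ and $B(x,\cdot)$. The factors of the four components span the same space as the $g_i,\check g_i,h_i,\check h_i$. So $J$ is the intersection of the ideals $J_g$ over all factors $g$.

For $a\in A$, define four commuting operators on $A\otimes A$:
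$$\begin{aligned}
s_1(x\otimes y)&=ax\otimes y,& t_1(x\otimes y)&=x\otimes ya,\\
s_2(x\otimes y)&=xa^*\otimes y,& t_2(x\otimes y)&=x\otimes a^*y.
\end{aligned}$$
Symmetric polynomials in $s_1,s_2$ act on $A^\epsilon$, and symmetric polynomials in $t_1,t_2$ act on $A^\delta$. Hence the resultant
$$R_a=\prod_{i,j=1}^2(s_i-t_j)$$
preserves $A^\epsilon\otimes A^\delta$. Multiplication $A\otimes A\to A$ kills the image of $s_2-t_2$. Therefore
$$B\circ R_a=0\quad\text{for every product form }B\text{ and every }a\in A. \tag{5}$$

**Proposition 3.** *For each $a\in A^-$ there is a monic polynomial $p_a$ of degree at most $32r$ such that $a\,p_a(a)^3\in J$.*

*Proof.* Write a nonzero component as $B=\sum_{i=1}^k\gamma_i\otimes\eta_i$, where $k\le r$ is its rank. Choose $y_j\in A^\delta$ with $\eta_i(y_j)=\delta_{ij}$. In the first two steps $a\in A$ is arbitrary.

*Step 1: a polynomial that kills the $\gamma_i$.* Expand
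$$R_a=\sum_{p,q=0}^2s_1^ps_2^q\,c_{pq}(t_1,t_2).$$
The $c_{pq}=c_{qp}$ are symmetric polynomials, and $c_{22}=1$. Define symmetric polynomials
$$M_{ji}(z_1,z_2)=\sum_{p,q}\eta_i\big(c_{pq}(t_1,t_2)y_j\big)\,z_1^pz_2^q,\qquad P_a=\det(M_{ji}).$$
Evaluating (5) at $x\otimes y_j$ gives $\sum_i\gamma_i(M_{ji}(s_1,s_2)x)=0$ for all $x\in A^\epsilon$. Multiplying by the adjugate matrix, we obtain
$$\gamma_i\big(P_a(s_1,s_2)x\big)=0\qquad(x\in A^\epsilon). \tag{6}$$
The polynomial $P_a$ has degree at most $2k$ in each variable, and the coefficient of $(z_1z_2)^{2k}$ is $1$.

*Step 2: its cube maps $A^\epsilon$ into $J_{\gamma_i}$.* Step 1 remains valid, with the same $y_j$, after extending scalars to $\mathbb C[\tau]/(\tau^3)$. Fix $b\in A$, and put $u=1+\tau b$ and $a'=uau^{-1}$. Write
$$P_{a'}=P_a+\tau Q_1+\tau^2Q_2,$$
where $Q_1,Q_2$ are symmetric polynomials over $\mathbb C$.

The map $x\mapsto uxu^*$ intertwines the operators $s_1,s_2$ of $a$ with those of $a'$. So (6) for $a'$ gives
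$$\gamma_i\big(u\,(P_{a'}(s_1,s_2)x)\,u^*\big)=0,$$
where $s_1,s_2$ are the operators of $a$.

Write $\gamma_i(uzu^*)=\lambda_0(z)+\tau\lambda_1(z)+\tau^2\lambda_2(z)$, so that $\lambda_2(z)=\gamma_i(bzb^*)$. The dual of $A^\epsilon$ is a module over the commutative ring of symmetric polynomials. Comparing powers of $\tau$ in this module gives
$$P_a\lambda_0=0,\qquad P_a\lambda_1+Q_1\lambda_0=0,\qquad P_a\lambda_2+Q_1\lambda_1+Q_2\lambda_0=0.$$
It follows that $P_a^2\lambda_1=0$ and $P_a^3\lambda_2=0$. Since $P_a$ does not depend on $b$, Lemma 2 gives
$$P_a(s_1,s_2)^3x\in J_{\gamma_i}\qquad(x\in A^\epsilon).$$

*Step 3.* Now let $a$ be skew. Take $x=1$ if $\epsilon=+$, and $x=a$ if $\epsilon=-$. In both cases we get $aP_a(a,-a)^3\in J_{\gamma_i}$ for all $i$. The polynomial $P_a(z,-z)$ is monic of degree $4k$. Let $p_a$ be the product of these polynomials over the nonzero components and their transposes. There are at most eight of them. ∎

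## 4. Proof of Theorem A(a), A(c) and the Corollary

We use the following classical theorems, for algebras over $\mathbb C$.

* **Amitsur** [A]. An algebra with involution that satisfies a nontrivial polynomial identity in variables $x_i,x_i^*$ satisfies an ordinary polynomial identity.
* **Shirshov** (see [DF]). An algebra with $d$ generators that satisfies an identity of degree $n$ is spanned by products $w_1^{k_1}\cdots w_\ell^{k_\ell}$. Here the $w_i$ are words of length at most $n$ in the generators, and $\ell$ is bounded in terms of $d$ and $n$.
* **Kaplansky** (see [DF]). A primitive algebra with a polynomial identity is simple and finite-dimensional over its centre.
* **Zelmanov** [Z]. A Lie algebra in which $(\operatorname{ad}a)^n=0$ for all $a$ is nilpotent, of class bounded in terms of $n$.
* **Taft** [T]. In a finite-dimensional algebra with involution, the radical has a $*$-stable complementary subalgebra.

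### Part (a)

Put $D=96r+1$. By Proposition 3, the elements $1,a,\dots,a^D$ are linearly dependent for each $a\in\bar A^-$. So $\bar A$ satisfies the nontrivial identity
$$\sum_{\pi}\operatorname{sgn}(\pi)\,a^{\pi(0)}b\,a^{\pi(1)}b\cdots b\,a^{\pi(D)}=0,\qquad a=x-x^*,$$
where $\pi$ runs over the permutations of $\{0,\dots,D\}$. Apply Amitsur's theorem to the relatively free algebra with involution defined by this identity. It follows that $\bar A$ satisfies an ordinary identity depending only on $r$.

For $w\in G$, the element $w-w^{-1}$ is skew. Hence the image of $w$ in $\bar A$ is algebraic of degree at most $2D$. By Shirshov's theorem, the image of any $d$-generator subgroup spans a subalgebra whose dimension is bounded in terms of $d$ and $r$. This proves (a).

### Blocks

Since $\bar A$ is algebraic, its Jacobson radical $\mathfrak R$ is nil. By Kaplansky's theorem, each primitive quotient $\bar A/\mathfrak m$ is a matrix algebra over $\mathbb C$.

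We call $S=\bar A/(\mathfrak m\cap\mathfrak m^*)$ a *block*. There are three types, listed below with $\dim V=\dim V'=n$.

| type | $S$ | $S^+$ | $S^-$ |
|---|---|---|---|
| orthogonal | $\operatorname{End}V$ | $\operatorname{Sym}^2V$ | $\Lambda^2V$ |
| symplectic ($n$ even) | $\operatorname{End}V$ | $\Lambda^2V$ | $\operatorname{Sym}^2V$ |
| exchange | $\operatorname{End}V\times\operatorname{End}V'$ | $V\otimes V'$ | $V\otimes V'$ |

Under these identifications, the map $x\mapsto axa^*$ becomes $a\otimes a$. The image of $G$ in $S$ lies in $\{u:u^*u=1\}$, which is $O_n$, $Sp_n$ or $GL_n$ respectively. The blocks with $S^-=0$ are exactly those given by characters $G\to\{\pm1\}$.

### Part (c)

A generic skew element of a block has $2\lfloor n/2\rfloor$, $n$ or $2n$ distinct nonzero eigenvalues, according to the type. If $S^-\neq0$, this number is at least two thirds of the total dimension of the simple $S$-modules.

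Take finitely many distinct blocks with $S^-\ne0$, and choose such an element in each. Rescale them so that their nonzero spectra are disjoint. By the Chinese remainder theorem they are the images of a single element $a$, which we may replace by its skew part. All their nonzero eigenvalues are roots of $p_a$. So there are only finitely many such blocks, and $\dim\sigma\le\frac32\cdot32r=48r$.

Each $a\in\mathfrak R^-$ is nilpotent and algebraic of degree at most $D$, so $a^D=0$. Hence $(\operatorname{ad}a)^{2D-1}=0$. By Zelmanov's theorem, the Lie algebra $\mathfrak R^-$ is nilpotent of class at most some $c=c(r)$.

Put $m=c(D-1)+1$, and let $a_1,\dots,a_m\in\mathfrak R^-$. By the Poincaré–Birkhoff–Witt theorem for the free Lie algebra, $a_1\cdots a_m$ is a linear combination of symmetrized products of iterated commutators, with total length $m$. A symmetrized product of $j\ge D$ commutators vanishes, by polarization of the identity $a^j=0$. If $j<D$, one of the commutators has length greater than $c$ and vanishes. Thus $a_1\cdots a_m=0$.

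Let $n\in N$. It acts trivially in every irreducible representation of $\bar A$, so its image lies in $1+\mathfrak R$. Since $n^*=n^{-1}$, we have $\log n\in\mathfrak R^-$. Finally, $n-1$ is a polynomial in $\log n$ without constant term. This proves (c).

### The Corollary

The first assertion of (i) follows from (a). For the second, let $G_0$ be a dense finitely generated subgroup. Continuous functions are determined by their restrictions to $G_0$. So the right $G_0$-translates of the $g_i$ and $h_i$ span a finite-dimensional space of continuous functions. This space is closed under pointwise limits, hence $G$-invariant. The representation on it is continuous, because point evaluations span its dual.

In (ii), the "if" part is clear. For the converse, putting $y=1$ shows that $f_1+f_3$ kills $J$. (If the sum is identically zero, take $J=A$.) Taking $x\in J$ and $y\in A^-$ shows that $f_1-f_3$ kills $JA^-$. Since $y-y^{-1}=y^{-1}(y^2-1)$, we have
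$$AA^-=\ker\big(A\to\mathbb C[G/G^2]\big). \tag{7}$$
So $f_1$ and $f_3$ kill $J\cdot AA^-$, a product of two ideals of finite codimension. In a finitely generated algebra such a product has finite codimension. ∎

## 5. Proof of Theorem A(b)

We now work in $\bar A$ and regard the $J_g$ as ideals of $\bar A$. A *product form* on $\bar A^\epsilon\times\bar A^\delta$ is a form whose pullback to $A^\epsilon\times A^\delta$ is a product form. The functional $\phi$ need not descend to $\bar A$.

For a unit $u\in\bar A$, put
$$\hat u=(u^*)^{-1},\qquad g^u(x)=g(uxu^*),\qquad B^u(x,y)=B(uxu^*,\hat uy\hat u^*).$$
We call $B^u$ a *translate* of $B$. Translation preserves rank and parity, and $J_{g^u}=J_g$.

**Lemma 4.** *Let $B$ be a product form on $\bar A^\epsilon\times\bar A^\delta$, and let $g,h$ be functionals of parities $\epsilon,\delta$.*

*(a) Every translate of $B$ is a product form.*

*(b) If $p$ is an idempotent and $q=1-p$, then $B(p\bar A^\epsilon p^*,\,q^*\bar A^\delta q)=0$.*

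*(c) If $x\in\bar A^\epsilon\setminus J_g$, then $g^u(x)\neq0$ for some unit $u$. If also $y\in\bar A^\delta\setminus J_h$, then $u$ can be chosen so that $h^{\hat u}(y)\ne0$ as well.*

*Proof.* (a) Since $u$ is algebraic, $u=\exp a$ for some $a\in\mathbb C[u]$. Lift $a$ to $A$, and put $\Delta=s_1+s_2-t_1-t_2$. If $B(x,y)=\phi(xy)$, then
$$(B\circ\Delta)(x,y)=\phi(axy-xya),$$
which is again a product form. On $\bar A\otimes\bar A$, the operator $\Delta$ is a sum of commuting algebraic operators. So $\exp\Delta$ is a polynomial in $\Delta$, and $B^u=B\circ\exp\Delta$ is a product form.

(b) Apply (5) to a lift of $p$. On the tensors in question we have $s_1=s_2=1$ and $t_1=t_2=0$, so the resultant acts as the identity.

(c) By Lemma 2, $g(bxb^*)\neq0$ for some $b$. For a generic scalar $t$, the element $b+t$ is a unit with the same property. Likewise some unit satisfies the condition on $h$. These two units lie in a finite-dimensional unital $*$-subalgebra. Its unit group is an irreducible variety on which both conditions are open and nonempty. ∎

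**Lemma 5.** *Let $\pi:\bar A\to S$ be a block with $S^-\ne0$. Then $S$ lifts to a $*$-subalgebra of $\bar A$ whose identity element $e$ satisfies $e\bar Ae\cap\ker\pi=e\mathfrak Re$.*

*Proof.* Let $\mathfrak a$ be the intersection of the kernels of all the other blocks. Only finitely many of these blocks have nonzero skew part, and the kernels of the remaining ones all contain $\bar A^-$. Since $S$ has no nontrivial $*$-ideals and $S^-\neq0$, the ideal $\mathfrak a$ is thus a finite intersection of ideals comaximal with $\ker\pi$. So $\pi(\mathfrak a)=S$, and $\mathfrak a\cap\ker\pi=\mathfrak R$.

By Theorem A(a), some finite-dimensional $*$-subalgebra of $\mathfrak a$ maps onto $S$. The kernel is nil, so Taft's theorem gives the lift. The last claim holds because $e\in\mathfrak a$. ∎

We identify $S$ with this lift and put $e'=1-e$. If $e\notin J_g$, then $S\cap J_g=0$, since $J_g$ is a $*$-ideal.

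### The bound

Let $S$ be a block with $n\ge3$. Some factor $g$ of some component $B$ has $e\notin J_g$. After transposing $B$ if necessary, and translating it by Lemma 4(c), we may assume that $B(S^\epsilon,\bar A^\delta)\ne0$.

The group $\Gamma=S^\times+e'$ is $GL(V)$ or $GL(V)\times GL(V')$. It acts on $X=S^\epsilon$ by $x\mapsto uxu^*$, and on $\bar A^\delta$ by $y\mapsto\hat uy\hat u^*$. The second action is locally finite and rational, hence completely reducible. Choose an irreducible submodule $Y\subset\bar A^\delta$ with $B(X,Y)\neq0$.

Let $Z$ be the set of bilinear forms $\beta$ on $X\times Y$ that have rank at most $r$ and satisfy
$$\beta(x,y)=0\quad\text{whenever } x=pxp^*\text{ and } y=(1-p)^*y(1-p)\text{ for an idempotent }p\in S. \tag{8}$$
This is a closed $\Gamma$-stable cone. By Lemma 4(b), it contains the nonzero form $B|_{X\times Y}$.

Choose a basis $v_1,\dots,v_n$ of $V$, and in the exchange case a basis $v_{1'},\dots,v_{n'}$ of $V'$. Let $\mathsf B\subset\Gamma$ be the upper triangular subgroup. By Borel's fixed point theorem, $Z$ contains a nonzero $\mathsf B$-eigenvector $\beta$. Its left and right kernels are $\mathsf B$-stable.

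Let $\omega_i$ be the weight of $v_i$, and put $\omega_0=0$. The weight spaces of $X$ are the lines spanned by the products $v_iv_j$, where the product is symmetric, exterior or tensor as appropriate. The weights of $Y$ have the form $-\omega_k-\omega_l$. Apply (8) with $p$ the coordinate projection onto $\operatorname{span}(v_i,v_j)$. This shows that $v_iv_j$ pairs to zero with the weight space of $-\omega_k-\omega_l$ unless $\{i,j\}$ meets $\{k,l\}$.

A lowest weight vector $y$ generates $Y$ under $\mathsf B$, so it is not in the right kernel of $\beta$. Its weight is antidominant, so its indices $k,l$ lie in $\{0,1,2,1',2'\}$. Hence some $v_iv_j$ with $i\in\{1,2,1',2'\}$ is not in the left kernel. By symmetry assume $i\in\{1,2\}$, and also $i\le j$ if $S$ is not of exchange type.

Consider the $n-2$ vectors
$$v_\ell v_n\quad(\text{in the exchange case, }v_\ell\otimes v_{n'}),\qquad 2\le \ell\le n-1.$$
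Raising operators carry each of them to a nonzero multiple of $v_iv_j$. So none of them is in the left kernel. That kernel is a sum of weight spaces, so its codimension is at least $n-2$. Therefore $n-2\le r$.

### Sharpness

Let $G=O(n)$ with $n=r+2$. Put $X=x-x^{-1}$ and $Y=y-y^{-1}$. These matrices are skew, so
$$(XY)_{12}=\sum_{l=3}^nX_{1l}Y_{l2}.$$
This is an instance of (1) with $r$ independent terms on the right, and $\bar A=M_n(\mathbb C)$. The proof of Theorem A is complete. ∎

## 6. Proof of Theorem C

Suppose first that every block is orthogonal with $n\le2$, or of exchange type with $n=1$. Then the image of $G$ in each block is metabelian, so $G''\subset N$. By Theorem A(c), the image of $N$ in $\bar A$ is nilpotent of bounded class. This gives (i).

From now on, let $\pi:\bar A\to S$ be a block of any other kind, lifted as in Lemma 5. Let $\rho$ be the induced homomorphism $G\to S^\times$. Write $g=g^++g^-$ and $h=h^++h^-$. The components are the forms $g^\epsilon\otimes h^\delta$.

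### Step 1: the possible blocks

Let $\gamma\otimes\eta$ be a nonzero component, of parities $\epsilon,\delta$. The three parts of Lemma 4 together show that, for every idempotent $p\in\bar A$,
$$p\bar A^\epsilon p^*\subset J_\gamma\qquad\text{or}\qquad(1-p)^*\bar A^\delta(1-p)\subset J_\eta. \tag{9}$$

Suppose $e\notin J_\eta$. Then (9) with $p=e'$ gives $e'\bar A^\epsilon e'\subset J_\gamma$, so $\gamma$ kills $e'\bar Ae'$. Since $\gamma\ne0$, it follows that $e\notin J_\gamma$. The same argument applies with $\gamma$ and $\eta$ interchanged.

As $e\ne0$, it lies outside the ideal of at least one of $g^\pm,h^\pm$. By what we have just shown, it lies outside the ideal of each nonzero one. Thus, for every nonzero component,
$$S\cap J_\gamma=S\cap J_\eta=0,\qquad e'\bar A^\epsilon e'\subset J_\gamma,\qquad e'\bar A^\delta e'\subset J_\eta. \tag{10}$$

Let $p\in S$ be an idempotent and put $q=e-p$. Applying (9) to $p+e'$ gives
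$$q^*S^\delta q\neq0\quad\Longrightarrow\quad(p+e')\bar A^\epsilon(p+e')^*\subset J_\gamma. \tag{11}$$
In particular, $pS^\epsilon p^*$ and $q^*S^\delta q$ cannot both be nonzero. This excludes exchange type with $n\ge2$.

In the other types, $pS^\epsilon p^*\ne0$ exactly when $\operatorname{rank}p\ge\nu_\epsilon$. Here $\nu_\epsilon=1$ if $S^\epsilon=\operatorname{Sym}^2V$, and $\nu_\epsilon=2$ if $S^\epsilon=\Lambda^2V$. So $n<\nu_\epsilon+\nu_\delta$ for every nonzero component. Two cases remain:

* $S$ is orthogonal, $n=3$, and $g,h$ are both odd;
* $S$ is symplectic, $n=2$, and $g^-=0$ or $h^-=0$.

In both cases $e\bar Ae=S\otimes C$, where $C$ is the centralizer of $S$ in $e\bar Ae$. By Lemma 5, $C=\mathbb Ce\oplus C_0$ with $C_0$ a nil $*$-ideal of $C$, and
$$\ker\pi=e'\bar Ae'+e\bar Ae'+e'\bar Ae+S\otimes C_0. \tag{12}$$

We will use the following observation three times. Suppose a functional $\lambda$ satisfies $\lambda(c)^2=\kappa\lambda(c^2)$, with $\kappa$ constant, on a space closed under squaring. Then $\lambda$ kills every nilpotent $c$ in that space, by descending induction on the powers $c^{2^j}$.

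### Step 2: the orthogonal case

Take $p\in S$ symmetric of rank one. By (11),
$$(p+e')\bar A^-(p+e')\subset J_g.$$
This space contains $pc$ for $c\in C^-$, and $z-z^*$ for $z\in p\bar Ae'$. Since $SpS=S$, the ideal $J_g$ contains $C^-$, $e\bar Ae'$ and $e'\bar Ae$. By symmetry, so does $J_h$.

Translation does not change these ideals. So by Lemma 4 we may assume that $g$ and $h$ are both nonzero on $S$. A Zariski-dense set of elements $s\in S^-$ then satisfies $g(s)h(s)\ne0$ and $s^3\in\mathbb C^\times s$. Fix such an $s$.

For skew $x,y$, the elements $xyx$ and $yxy$ are skew, and $xyx\cdot y=x\cdot yxy$. Since $g\otimes h$ is a product form,
$$g(xyx)h(y)=g(x)h(yxy).$$
Put $x=sc$ and $y=s$, with $c\in C^+$. In terms of $\lambda(c)=g(sc)/g(s)$ and $\mu(c)=h(sc)/h(s)$, this reads
$$\lambda(c^2)=\lambda(c)\mu(c).$$
Replacing $c$ by $e+c$ gives $\lambda=\mu$. By the observation, $\lambda$ and $\mu$ kill $C_0^+$.

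So $g$ and $h$ kill $S^-\otimes C_0^+$. They kill $S^+\otimes C_0^+$ by parity. Together with (10) and (12), this shows that they kill $\ker\pi$. Thus $\ker\pi\subset J_g\cap J_h$, and the original $g$ and $h$ are odd functionals on $S=M_3(\mathbb C)$. This is (iii).

### Step 3: the symplectic case

Here $S^+=\mathbb Ce$, $S^-=\mathfrak{sl}_2$ and $\rho(G)\subset SL_2(\mathbb C)$. After interchanging $g$ and $h$, we may assume that $g$ is even. By (10), $e'\in J_g$.

*Suppose $h^+\neq0$.* For $x\in\bar A^+$, the identities $x\cdot x=1\cdot x^2$ and $x\cdot1=1\cdot x$ give
$$g(x)h^+(x)=g(1)h^+(x^2),\qquad g(x)h^+(1)=g(1)h^+(x).$$
Hence $g(1)\ne0$, the functional $h^+$ is a multiple of $g$, and $g(x)^2=g(1)g(x^2)$. By the observation and parity, $g$ kills $\mathfrak R$. Since $e'\in J_g$, it kills $\ker\pi$. Therefore $g$ and $h^+$ are multiples of $\operatorname{tr}\rho$.

*Suppose $\eta=h^-\neq0$.* We first show that in this case too $g$ is a multiple of $\operatorname{tr}\rho$. Apply (11) with $p$ of rank one. We have $S^-\otimes C^-\subset\bar A^+$ and $pS^-p^*\ne0$, so $C^-\subset J_g$.

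For skew $y$, the identity $y^2\cdot y=1\cdot y^3$ gives $g(y^2)\eta(y)=g(1)\eta(y^3)$. Let $s\in S^-$ satisfy $s^2=e$; such elements span $S^-$. Let $z\in e\bar A^-e$ commute with $s$, and put $y=s+tz$. Since $g(e)=g(1)$, the coefficients of $t$ and $t^2$ give
$$g(sz)\eta(s)=g(1)\eta(z), \tag{13}$$
$$g(z^2)\eta(s)+2g(sz)\eta(z)=3g(1)\eta(sz^2).$$
By (13) applied to $sz^2$, the second equation becomes $g(sz)\eta(z)=g(z^2)\eta(s)$. Multiply by $g(1)$ and use (13) again. For $z=sc$ with $c\in C^+$, we obtain
$$g(c)^2\eta(s)=g(1)g(c^2)\eta(s).$$

These identities hold for every translate of $g\otimes\eta$. Choose a translate with $\eta(s)\ne0$. The translated $g$ then kills $C_0^+$. It kills $S^-\otimes C_0^+$ by parity, and $J_g$ contains $e'$ and $C^-$. By (12), $\ker\pi\subset J_g$. So $g$ and all its translates are nonzero multiples of $\operatorname{tr}\rho$.

Now (13) shows that every translate of $\eta$ kills $C_0^-$ and $sC_0^+$. By Lemma 4(c), these spaces lie in $J_\eta$. Together with (10), this gives
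$$S\otimes C_0\subset J_\eta,\qquad e'\bar A^-e'\subset J_\eta.$$

Define $\psi(a)=\eta(eae)+2\eta(eae')$. For skew $y$ we have $\eta(e'ye)=\eta(eye')$ and $\eta(e'ye')=0$, so $\psi(y)=\eta(y)$. If moreover $b\in\ker\pi$, then
$$ebye\in S\otimes C_0\subset J_\eta,\qquad ebye'=(ebe)(ye')+(eb)(e'ye')\in J_\eta.$$
So $\psi(by)=0$.

Pull $\psi$ back to $A$. For each $z\in AA^-$, the functional $a\mapsto\psi(az)$ factors through $\rho:A\to M_2(\mathbb C)$. Hence there is a unique matrix $\Theta(z)$ with
$$\psi(az)=\operatorname{tr}\big(\rho(a)\Theta(z)\big)\qquad(a\in A).$$
By uniqueness, $\Theta$ is linear and $\Theta(az)=\rho(a)\Theta(z)$.

By (7), we may put $\theta(n)=\frac12\Theta(n-1)$ for $n\in G^2$. Then $\theta(nn')=\theta(n)+\rho(n)\theta(n')$. For $y\in G$,
$$h^-(y)=\tfrac12\psi(y-y^{-1})=\tfrac12\psi\big(y^{-1}(y^2-1)\big)=\operatorname{tr}\big(\rho(y)^{-1}\theta(y^2)\big).$$
This gives (ii).

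### Step 4: the converse

For (ii), choose representatives $w$ for the cosets of $G^2$, and put $F(wn)=\operatorname{tr}(\rho(w)\theta(n))$ for $n\in G^2$. Then $F(xn)=F(x)+\operatorname{tr}(\rho(x)\theta(n))$ for all $x\in G$ and $n\in G^2$. Hence
$$F(xy)-F(xy^{-1})=\operatorname{tr}\big(\rho(x)\rho(y)^{-1}\theta(y^2)\big).$$
Add the same identity with $x^{-1}$ in place of $x$, and use $\rho(x)+\rho(x)^{-1}=(\operatorname{tr}\rho(x))I$. We find that (1) holds with
$$(f_1,f_2,f_3,f_4)=\big(F+c\operatorname{tr}\rho,\ -\check F,\ -F+c\operatorname{tr}\rho,\ \check F\big).$$

For (iii), let $X_u$ be the matrix of the cross product with $u\in\mathbb C^3$. Since $X_uX_v=vu^t-(u^tv)I$, multiplication $\mathfrak{so}_3\otimes\mathfrak{so}_3\to M_3(\mathbb C)$ is bijective. So there is a functional $\phi$ with $\phi(XY)=\operatorname{tr}(UX)\operatorname{tr}(VY)$ for all skew $X,Y$. Then
$$g(x)h(y)=\tfrac14\,\phi\big((\rho(x)-\rho(x)^{-1})(\rho(y)-\rho(y)^{-1})\big),$$
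which has the form of the left side of (1). This is the complex form of the $O(3)$-solution of [AY]. ∎

## 7. Two examples

**Finite generation is needed for finite dimension.** On $G=\bigoplus_{\mathbb N}\mathbb Z$, the function $q(x)=\sum x_i^2$ satisfies $q(x+y)+q(x-y)=2q(x)+2q(y)$. Its translates span an infinite-dimensional space. For such groups, Theorem A(c) takes the place of finite-dimensionality.

**The $f_j$ cannot always be chosen to be matrix coefficients.** Let $G$ be the fundamental group of a closed orientable surface of genus at least $2$. Choose homomorphisms $\alpha,\beta:G\to\mathbb C$ with $\alpha\cup\beta\ne0$, and put
$$\omega(x,y)=\alpha(x)\beta(y)-\alpha(y)\beta(x).$$
Abelian subgroups of $G$ are cyclic, so $\omega$ vanishes on commuting pairs. We may therefore fix a representative $z$ of each conjugacy class and define $F(xzx^{-1})=\omega(x,z)$. Then $F(xy)-F(yx)=\omega(x,y)$. With $q=\alpha\beta$, we get
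$$(q+2F)(xy)-2F(yx)-q(xy^{-1})=4\alpha(x)\beta(y).$$
So (1) is solvable with right-hand side $\alpha(x)\beta(y)$.

Suppose it had a solution in which all the $f_j$ are matrix coefficients of finite-dimensional representations. Take one such representation having the $f_j$, $\alpha$ and $\beta$ among its coefficients, and let $\mathbf G$ be the Zariski closure of its image. The equation then holds on $\mathbf G$. Differentiate once in each variable at the identity and antisymmetrize. This gives a functional $\lambda$ on the Lie algebra with
$$\lambda([X,Y])=d\alpha(X)\,d\beta(Y)-d\alpha(Y)\,d\beta(X).$$

Write $\mathbf G^0=\mathbf U\rtimes\mathbf L$, with $\mathbf U$ unipotent and $\mathbf L$ connected reductive. Both $\alpha$ and $\beta$ vanish on $\mathbf L$, so $\lambda$ is $\mathbf L$-invariant. Put $\kappa(ul)=\lambda(\log u)$. Since $\lambda$ kills all double commutators, the Campbell–Hausdorff formula gives
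$$\kappa(xy)=\kappa(x)+\kappa(y)+\tfrac12\omega(x,y)\qquad(x,y\in\mathbf G^0).$$
The cocycle $\frac12\omega$ represents $\alpha\cup\beta$, so this class vanishes on a subgroup of finite index in $G$. That is impossible, because restriction to such a subgroup is injective on cohomology with complex coefficients.
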